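\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mc}{\mathcal}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\inc}{\mathcal{I}(\mathcal{P})}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assump}{Assumption}

\title{\LARGE\bf $\mc{H}_2$-Optimal Decentralized Control over Posets:\\
Output Feedback, Correlated Disturbances and Sharp Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a state-space solution to $\mc{H}_2$-optimal control of poset-causal
systems with noisy output feedback and arbitrarily correlated disturbances, on
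every finite poset, and we determine how large the optimal controller can be.
For plants with $n$ states and at most $d$ inputs and $d$ measurements per
subsystem, the worst-case McMillan degree has order $n$ on a chain, order $nd$
on any other poset in which each element is incomparable with at most one
other, and order $nd^2$ on all remaining posets. We also isolate an identity,
stated through the M\"obius function of the poset, under which synthesis
reduces to two uncoupled Riccati equations per subsystem and a linear system
that is always solvable. The identity covers the known state-feedback,
triangular, dynamically decoupled and multitree problems, as well as new ones.
\end{abstract}

\section{Introduction}

In a poset-causal system, influence and information travel along the same
partial order. Shah and Parrilo \cite{SP} solved the $\mc{H}_2$ problem for
these systems under two hypotheses: each subsystem measures its state exactly,
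and the disturbances at different subsystems are independent. The cost then
splits by columns, each column requires one Riccati equation, and the
controller degree is linear in the plant order. The splitting fails when
either hypothesis is dropped. Later structured solutions for output feedback
restrict the poset, the dynamics, or the couplings in the cost and the noise.

This paper removes both hypotheses and determines the price in controller
degree. Its contributions are the following.
\begin{itemize}
\item Theorem~\ref{thm:general} gives a realization of the optimal controller
for every poset. The plant may be unstable, and no preliminary stabilization
is needed.
\item Theorem~\ref{thm:decomp} extends the decomposition of \cite{SP} to
\emph{M\"obius-separable} plants. With $p$ subsystems, these need $2p$
uncoupled Riccati equations, none larger than the plant.
Corollary~\ref{cor:linear} gives a degree bound linear in the plant order.
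\item Theorem~\ref{thm:degree}, our main result, shows that the worst-case
degree has order $nd^{\kappa}$, where $\kappa\in\{0,1,2\}$ can be read off the
poset. In particular, the degree can be bounded in terms of the poset and the
plant order alone if and only if the poset is a chain. The theorem also gives
the exponent for disturbances that enter poset-causally.
\end{itemize}

\subsection{Related Work}

State feedback with independent disturbances is treated in \cite{SP,SL}, and
with delays in \cite{LaL}. The role of M\"obius inversion in that setting was
developed in \cite{SP2}. For output feedback, Lessard and Lall \cite{LL}
solved the two-element chain. Tanaka and Parrilo \cite{TP} solved longer
chains, assuming that a certain linear system is nonsingular. Broadcast
architectures appear in \cite{Lb}, and dynamically decoupled plants in
\cite{KiL,KaL}. Kashyap and Lessard \cite{KaL} suggest that their case and
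that of \cite{SP} belong to a wider class. Nayyar and Lessard \cite{NL} found
finite-horizon sufficient statistics on multitrees, under restrictions on the
cost and the noise.

The closest precedent for our lower bounds is due to Lessard \cite{Lf}. For
two agents that do not communicate and have correlated noise, he found that
the number of controller states can grow quadratically; see also \cite{KS}.
We know of no earlier cubic lower bound, and of no classification of posets
by controller degree.

Rotkowitz and Lall \cite{RL} reduce quadratically invariant sparsity problems
to one large centralized problem by vectorization. This already shows that the
optimum is rational, with polynomially bounded degree.
Theorem~\ref{thm:general} is a form of their idea adapted to posets. It uses
the closed-loop parametrization of \cite{WMD}, read as a dynamical system as
Conger and Tseng \cite{CT} do over a finite horizon. The three classes of
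posets in Theorem~\ref{thm:degree} also occur in the unitary classification of
systems of subspaces \cite{BFKSY}. That classification suggested the theorem
but is not used in its proof.

Section~\ref{sec:prelim} states the problem, and Section~\ref{sec:strategy}
explains the approach. The results are stated in Section~\ref{sec:main},
discussed in Section~\ref{sec:disc} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets}

Let $\mc{P}=(P,\preceq)$ be a poset on $P=\{1,\dots,p\}$. Following
\cite{SP}, write $\dn i=\{k: i\preceq k\}$ and $\up i=\{k:k\preceq i\}$ for
the downstream and upstream sets. Removing $i$ from them gives $\dn\dn i$ and
$\up\up i$. The \emph{off-stream set} $\dn\up i$ consists of the elements
incomparable with $i$. A block matrix $X$ lies in the \emph{incidence algebra}
$\inc$ if $X_{ij}=0$ unless $j\preceq i$. This pattern is preserved by sums,
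products and inverses. The M\"obius function $\mu$ is characterized by the
inversion rule
\[
g_k=\sum_{j\preceq k}f_j\ \text{ for all }k
\quad\Longleftrightarrow\quad
f_k=\sum_{j\preceq k}\mu(j,k)g_j\ \text{ for all }k.
\]

\subsection{Control Theoretic Preliminaries}

The plant is
\begin{equation}\label{eq:plant}
\dot x=Ax+Fw+Bu,\qquad z=Cx+Du,\qquad y=Hx+Ew,
\end{equation}
with $A,B,H\in\inc$. No pattern is imposed on $C,D,F,E$. Subsystem $i$ has
$n_i\ge0$ states, $m_i\ge1$ inputs and $r_i\ge1$ measurements. The totals are
$n\ge1$, $m$ and $r$. Put
\[
Z=\mat{C&D},\quad W=\mat{F\\E},\quad
P_{12}=C(sI-A)^{-1}B+D,\quad P_{21}=H(sI-A)^{-1}F+E.
\]
We say that the \emph{disturbances are poset-causal} if $w$ can be partitioned
among the subsystems so that $F,E\in\inc$.

\begin{assump}\label{as}
Each $(A_{ii},B_{ii})$ is stabilizable and each $(H_{ii},A_{ii})$ is
detectable. Also $D^TD\succ0$ and $EE^T\succ0$. For every imaginary $s$, the
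matrices
\begin{equation}\label{eq:rank}
\mat{A-sI&B\\C&D}\quad\text{and}\quad\mat{A-sI&F\\H&E}
\end{equation}
have full column rank and full row rank, respectively.
\end{assump}
These are the usual regularity conditions \cite{LL,TP}, and we assume them
throughout.

\subsection{Problem Statement}

A controller $u=Ky$ is \emph{admissible} if it is real rational, strictly
proper, lies in $\inc$, and its minimal realization internally stabilizes
\eqref{eq:plant}. Strict properness is no restriction, since finite cost
forces $DK(\infty)E=0$. With $T_{zw}$ the closed-loop map and $\|\cdot\|$ the
$\mc{H}_2$ norm, the problem is
\begin{equation}\label{eq:problem}
\text{minimize }\|T_{zw}\|^2\quad\text{over admissible }K.
\end{equation}
Transposing the plant and reversing the order gives a problem of the same
kind, in which all controllers are transposed.

\subsection{Notation}

For $S,S'\subseteq P$, the matrix $X(S)$ consists of the block columns of $X$
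in $S$, and $X(S,S')$ has block rows $S$ and block columns $S'$. We write
$n(S)=\sum_{i\in S}n_i$ and $X^\sim(s)=X(-s)^T$. The symbols $\row$, $\col$
and $\diag$ denote concatenations, and $\mathbf 1$ is a vector of ones.
``Almost all $s$'' means all but finitely many imaginary $s$.

The McMillan degree of a proper rational matrix is $\deg X$. For any rational
$X$, let $\deg_-X$ count its Smith--McMillan poles in the open left
half-plane. We use the following standard facts \cite{Kai}.
\begin{enumerate}
\item Both degrees are subadditive under sums, products and concatenations.
Neither increases on passing to a submatrix.
\item $\deg X^\sim=\deg X$, and $\deg X^{-1}=\deg X$ if $X(\infty)$ is
invertible.
\item The least common denominator of all minors of $X$ has degree $\deg X$.
\item If the entries of $X$ have only simple poles, then $\deg X$ is the sum
of the ranks of its residues.
\end{enumerate}

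\section{Solution Strategy}\label{sec:strategy}

\subsection{Reparametrization}

Replace $Fw$ and $Ew$ in \eqref{eq:plant} by two free inputs. The closed-loop
map from these inputs to $(x,u)$ is the \emph{response}
\[
\Theta=\mat{R&N\\M&Q},\qquad\text{so that}\qquad T_{zw}=Z\Theta W.
\]
Call a real rational $\Theta$ \emph{achievable} if it is stable and strictly
proper, its four blocks lie in $\inc$, and
\begin{equation}\label{eq:affine}
\mat{sI-A&-B}\Theta=\mat{I&0},\qquad \Theta\mat{sI-A\\-H}=\mat{I\\0}.
\end{equation}
The next lemma is the parametrization of \cite{WMD}, with a degree count.

\begin{lemma}\label{lem:response}
The map $K\mapsto\Theta$ is a bijection from admissible controllers onto
achievable responses. Its inverse is $K=(I+MB)^{-1}Q$, and
$\deg\Theta=n+\deg K$.
\end{lemma}
\begin{IEEEproof}
The response is obtained by closing a static feedback loop around
$\diag((sI-A)^{-1},K)$. Static feedback preserves minimality. This gives the
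degree formula, and shows that $\Theta$ is stable exactly when $K$ is
stabilizing. With $\Xi=(sI-A)^{-1}$, equations \eqref{eq:affine} say that
$N=\Xi BQ$, $M=QH\Xi$ and $R=\Xi+\Xi BQH\Xi$. These are the closed-loop
formulas when $Q=K(I-H\Xi BK)^{-1}$. The last relation is inverted by
$K=(I+MB)^{-1}Q$. Both directions preserve $\inc$ and strict properness.
\end{IEEEproof}

We also need the classical regulator \cite[Chs.~13--14]{ZDG}.

\begin{lemma}\label{lem:lqr}
Let $(A,B)$ be stabilizable and $D^TD\succ0$, and let the first matrix in
\eqref{eq:rank} have full column rank for all imaginary $s$. Then
\[
A^TX+XA+C^TC=K^TD^TDK,\qquad K=(D^TD)^{-1}(B^TX+D^TC)
\]
has a unique symmetric solution with $A-BK$ Hurwitz. We write
$K=\Ric(A,B,C,D)$. For each initial state of $\dot x=Ax+Bu$, the law $u=-Kx$
uniquely minimizes $\int_0^\infty|Cx+Du|^2dt$ among square-integrable
trajectories. Moreover,
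$G=\big((C-DK)(sI-A+BK)^{-1}B+D\big)(D^TD)^{-1/2}$ satisfies $G^\sim G=I$.
\end{lemma}

In the time domain, \eqref{eq:affine} is a linear system with state $(R,M,N)$
and input $Q$. Its state space is the following space of constant matrices:
\[
\mc{V}=\{(R,M,N):\ R,M,N\in\inc,\ AR+BM=RA+NH\}.
\]
Its input space is the set of $m\times r$ matrices in $\inc$, and its data are
\begin{equation}\label{eq:lift}
\begin{aligned}
\mc{A}(R,M,N)&=(AR+BM,\ MA,\ AN),&\quad \mc{B}Q&=(0,\ QH,\ BQ),\\
\mc{C}(R,M,N)&=CRF+DMF+CNE,& \mc{D}Q&=DQE.
\end{aligned}
\end{equation}
Outputs are measured in the Frobenius norm.

\subsection{Separability of the Optimal Control Problem}

To decide when smaller Riccati equations suffice, we examine the problem one
frequency at a time. For almost all $s$, let $\Pi_k$ be the orthogonal
projector onto the column space of $P_{12}(\dn k)$. Let $\mc{Y}_S$ be the span
of the rows of $P_{21}$ that belong to subsystems in $S$. Let $\Omega_k$,
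acting on the right, be the orthogonal projector onto $\mc{Y}_{\up k}$. Thus
$T\mapsto\Pi_kT\Omega_j$ is the projection associated with a centralized
controller that reads $y_{\up j}$ and drives $u_{\dn k}$.

\begin{definition}
The plant is \emph{M\"obius-separable} if, for almost all $s$ and all $i\in P$,
\begin{equation}\label{eq:mobius}
\sum_{j\preceq k}\mu(j,k)\,\Pi_kT\Omega_j=T
\qquad\text{whenever }T=\Pi_iT\Omega_i .
\end{equation}
The sum is over all pairs $j\preceq k$.
\end{definition}
This property is invariant under transposition. When it fails, the following
graph controls the growth of the degree.

\begin{definition}
The \emph{innovation space} $\mc{E}_k$ is the orthogonal complement of
$\mc{Y}_{\up\up k}$ in $\mc{Y}_{\up k}$. In the \emph{correlation graph} on
$P$, distinct $i$ and $k$ are adjacent unless $\mc{E}_i\perp\mc{E}_k$ for
almost all $s$.
\end{definition}
If $i\prec k$, then $\mc{E}_i\subseteq\mc{Y}_{\up\up k}$. Adjacent elements
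are therefore incomparable. If the disturbances are poset-causal, then
$\mc{Y}_{\up k}$ is supported on the coordinates $w_{\up k}$, so adjacent
elements also have a common upstream element.

\section{Main Results}\label{sec:main}

\subsection{Computational Procedure and Problem Decomposition}

Fix a basis $\theta_l=(R_l,M_l,N_l)$, $l=1,\dots,\nu$, of $\mc{V}$. Let $e$ be
the coordinate vector of $(I,0,0)$.

\begin{theorem}[Computation of the Optimal Controller]\label{thm:general}
The gain $\mc{K}=\Ric(\mc{A},\mc{B},\mc{C},\mc{D})$ exists. Let $\mathbf A$ be
the matrix of $\mc{A}-\mc{B}\mc{K}$, and put $\mathbf M=\col(M_l)$,
$\mathbf Q=\col(-\mc{K}\theta_l)$ and $\mathbf E=e^T\otimes I_m$. The unique
solution of \eqref{eq:problem} is the transfer matrix
\begin{equation}\label{eq:K}
K^*=\left[\begin{array}{c|c}
\mathbf A^T\otimes I_m-\mathbf MB\mathbf E&\mathbf Q\\\hline
\mathbf E&0\end{array}\right].
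\end{equation}
If every $(A_{ii},B_{ii})$ is controllable, the size $\nu$ of the Riccati
equation is
\[
\nu_{\mc{P}}=\sum_{j\preceq i}(n_ir_j+m_in_j).
\]
\end{theorem}
The realization \eqref{eq:K} need not be minimal, and its hidden modes are to
be removed before implementation.

\begin{cor}[General Degree Bound]\label{cor:general}
For every plant, $\deg K^*\le\min(m,r)\,\nu_{\mc{P}}$.
\end{cor}

For the decomposition, define local gains by
\begin{equation}\label{eq:local}
\begin{aligned}
K_k&=\Ric\big(A(\dn k,\dn k),\,B(\dn k,\dn k),\,C(\dn k),\,D(\dn k)\big),\\
L_k^T&=\Ric\big(A(\up k,\up k)^T,\,H(\up k,\up k)^T,\,(F^T)(\up k),\,(E^T)(\up k)\big).
\end{aligned}
\end{equation}
These exist. Indeed, $A$ and $B$ preserve support in $\dn k$, and $A^T$ and
$H^T$ preserve support in $\up k$, so the hypotheses of Lemma~\ref{lem:lqr}
are inherited from Assumption~\ref{as}. Pad $\col(I,-K_k)$ with zero rows for
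the states and inputs outside $\dn k$ to obtain $\hat C_k$. Pad
$\row(I,-L_k)$ with zero columns outside $\up k$ to obtain $\hat B_k$. Set
\begin{align*}
\mathbf A_\dn&=\diag\big(A(\dn k,\dn k)-B(\dn k,\dn k)K_k\big),&
\mathbf C&=\row(\hat C_k),\\
\mathbf A_\up&=\diag\big(A(\up k,\up k)-L_kH(\up k,\up k)\big),&
\mathbf B&=\col(\hat B_k).
\end{align*}
Let $\chi(s)$ be the product of the characteristic polynomials of the
uncontrollable parts of all $(A_{ii},B_{ii})$ and of the unobservable parts of
all $(H_{ii},A_{ii})$. We say that the \emph{subsystems are minimal} if
$\chi=1$.

\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
Let the plant be M\"obius-separable. If the subsystems are minimal, the optimal
response has the form
\begin{equation}\label{eq:form}
\Theta^*=\left[\begin{array}{cc|c}
\mathbf A_\dn&X_3&X_1\\0&\mathbf A_\up&\mathbf B\\\hline
\mathbf C&X_2&0\end{array}\right]
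\end{equation}
for some constant $X_1,X_2,X_3$. In general, $\chi\Theta^*$ is the sum of a
function of this form and a polynomial matrix of degree less than $\deg\chi$.
In both cases, once the gains \eqref{eq:local} are known, $K^*$ is obtained
from any solution of a consistent finite linear system.
\end{theorem}

\begin{prop}\label{prop:families}
A plant is M\"obius-separable if
(a) its correlation graph has no edges, or
(b) each incomparable pair $i,k$ satisfies $\Pi_i\Pi_k\equiv0$ or
$\Omega_i\Omega_k\equiv0$.
In particular, the following families and their transposes are
M\"obius-separable.
\begin{enumerate}
\item[F1.] $\mc{P}$ is a chain.
\item[F2.] $A,H,F,E$ are block diagonal.
\item[F3.] The disturbances are poset-causal, and every $j$ for which $\dn j$
is not a chain measures its state exactly. This means that $F_{jj}$ is
invertible and $y_j=\big((A+\sigma I)x+Fw\big)_j$, for a fixed $\sigma>0$.
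\item[F4.] For each incomparable pair $i,k$, the columns of $Z$ belonging to
$\dn i$ are orthogonal to those belonging to $\dn k$, or the rows of $W$
belonging to $\up i$ are orthogonal to those belonging to $\up k$.
\end{enumerate}
\end{prop}

\begin{cor}[Linear Degree Bound]\label{cor:linear}
The bound
\[
\deg K^*\le\sum_{k\in P}n(\up k\cup\dn k)
\]
holds for every M\"obius-separable plant with minimal subsystems. It also
holds for every plant in F1--F4 or their transposes, whether or not the
subsystems are minimal.
\end{cor}

\subsection{Degree of the Optimal Controller}

Let $\delta_{\mc{P}}(n,d)$ be the largest value of $\deg K^*$ over plants on
$\mc{P}$ with $n$ states and $m_i,r_i\le d$ for all $i$. Let
$\delta'_{\mc{P}}(n,d)$ be the same maximum over plants with poset-causal
disturbances. Define
\[
\kappa=\min\Big\{2,\ \max_i|\dn\up i|\Big\},\qquad
\kappa'=\min\Big\{2,\ \max_i\big|\{k\in\dn\up i:\ \up i\cap\up k\ne\emptyset\}\big|\Big\}.
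\]

\begin{theorem}[Sharp Degree Bounds]\label{thm:degree}
There is a constant $c_p$, depending only on $p$, such that for all $n,d\ge1$,
\[
nd^{\kappa}\le\delta_{\mc{P}}(n,d)\le c_p\,nd^{\kappa},\qquad
nd^{\kappa'}\le\delta'_{\mc{P}}(n,d)\le c_p\,nd^{\kappa'}.
\]
If $\mc{P}$ is a chain, then $\delta_{\mc{P}}(n,d)=\delta'_{\mc{P}}(n,d)=pn$.
\end{theorem}

\section{Discussion and Examples}\label{sec:disc}

\subsection{The State-Feedback Case}

Let $F$ be invertible, and take $H=A+\sigma I$ and $E=F$, so that
$y=\dot x+\sigma x-Bu$. For an achievable $\Theta$, the matrix
$\Theta_x=\Theta\col(I,I)$ is stable and strictly proper, has blocks in
$\inc$, and satisfies $\mat{sI-A&-B}\Theta_x=I$. These conditions describe
exactly the responses $\col(R_x,M_x)$ of stabilizing poset-causal
state-feedback laws $K_x=M_xR_x^{-1}$. As in Lemma~\ref{lem:response},
$\deg\Theta_x=n+\deg K_x$. Every such $\Theta_x$ occurs: in
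\eqref{eq:theta0} below, take $L_0=I$ and replace $\mc{F}$ by $\Theta_x$.
Theorem~\ref{thm:general} therefore solves the state-feedback problem with
correlated disturbances.

If $F$ is also block diagonal, we are in the setting of \cite{SP}, whose
controller does not depend on $F$. The plant lies in F3, and the $K_k$ are the
gains of \cite{SP}. The filter equations have solution zero, so $L_k=I$ and
$\mathbf BW=0$. Thus \eqref{eq:form} gives
$\deg\Theta_x\le\sum_kn(\dn k)$ for minimal subsystems, and by
Lemma~\ref{lem:cont} for all subsystems. This is the bound
$\deg K_x\le\sum_kn(\dn\dn k)$ of \cite{SP}. It does not survive correlation.

\begin{cor}\label{cor:sf}
If $\kappa=2$, then for each $d$ there is a state-feedback problem on $\mc{P}$
with correlated disturbances and fewer than $4d+p$ states, for which every
optimal controller has degree at least $d^3-4d-p$.
\end{cor}

\subsection{The Nested Case and Other Separable Plants}

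On a chain, Corollary~\ref{cor:linear} gives the order $pn$ of \cite{TP}
without a nonsingularity assumption, and Theorem~\ref{thm:degree} shows that
this order is attained. Our linear system differs from theirs, and we make no
claim about the latter. Family F2 contains the plants of \cite{KaL}. Family F4
contains the continuous-time counterparts of the multitree problems satisfying
assumptions A1 and A2 of \cite{NL}.

Family F3 appears to be new. It allows any poset, coupled dynamics and any
cost. On the diamond $1\prec2,3\prec4$, only subsystem $1$ needs an exact
state measurement, whereas \cite{SP} requires one at all four subsystems. If
every $\dn j$ is a chain, no exact measurement is needed.

\subsection{Discussion of the Degree Bounds}

The exponents for some small posets are as follows.
\begin{center}
\begin{tabular}{l|cc}
Poset&$\kappa$&$\kappa'$\\\hline
chain&0&0\\
$1,2\prec3$&1&0\\
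$1\prec2,3$, or the diamond&1&1\\
$1,2,3\prec4$&2&0\\
$1\prec2,3,4$&2&2
\end{tabular}
\end{center}
The two factors of $d$ have different origins. One incomparable pair can
create on the order of $nd$ distinct poles. An element incomparable with two
others can, in addition, make the residue at each pole have rank $d$.

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{lemma}\label{lem:inj}
Let $s$ be imaginary, and let $\Theta$ be a complex matrix with
$\mat{sI-A&-B}\Theta=0$, $\Theta\col(sI-A,-H)=0$ and $Z\Theta W=0$. Then
$\Theta=0$.
\end{lemma}
\begin{IEEEproof}
Multiplying $\Theta$ on the left and right by the two matrices in
\eqref{eq:rank} gives zero. These have a left and a right inverse,
respectively.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
Clearly $\mc{B}Q\in\mc{V}$. For $(R,M,N)\in\mc{V}$, put $R'=AR+BM=RA+NH$. Then
\[
AR'+B(MA)=ARA+ANH+BMA=R'A+(AN)H,
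\]
so $\mc{A}$ maps $\mc{V}$ into itself. In terms of impulse responses,
\eqref{eq:affine} reads
\[
\dot R=AR+BM=RA+NH,\qquad \dot M=MA+QH,\qquad \dot N=AN+BQ,
\]
with initial value $(I,0,0)$. Equivalently, $\theta=(R,M,N)$ stays in $\mc{V}$
and $\dot\theta=\mc{A}\theta+\mc{B}Q$. The cost is
$\int_0^\infty\|\mc{C}\theta+\mc{D}Q\|_F^2\,dt$.

We check the hypotheses of Lemma~\ref{lem:lqr}. The map $\mc{D}$ is injective
by Assumption~\ref{as}. Suppose that $s$ is imaginary, $\theta$ lies in the
complexification of $\mc{V}$, $s\theta=\mc{A}\theta+\mc{B}Q$ and
$\mc{C}\theta+\mc{D}Q=0$. These are the hypotheses of Lemma~\ref{lem:inj}, so
$\theta=0$ and $Q=0$. For stabilizability, choose block diagonal $K_0,L_0$
with $A-BK_0$ and $A-L_0H$ Hurwitz, and apply the feedback
\[
Q=-K_0N-ML_0-K_0RL_0\in\inc.
\]
In the coordinates $R$, $\tilde M=M+K_0R$ and $\tilde N=N+RL_0$, we obtain
\[
\dot{\tilde M}=\tilde M(A-L_0H),\qquad
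\dot{\tilde N}=(A-BK_0)\tilde N,\qquad
\dot R=(A-BK_0)R+B\tilde M,
\]
which is stable.

Hence $\mc{K}$ exists. The unique optimal trajectory has coordinates
$\exp(\mathbf At)e$. Its Laplace transform is achievable, so it is the optimal
response. In particular,
\[
\mat{M&Q}=\mathbf E(sI-\mathbf A^T\otimes I_m)^{-1}\mat{\mathbf M&\mathbf Q}.
\]
By Lemma~\ref{lem:response}, the controller is given by $u=Qy-MBu$, which is
\eqref{eq:K}.

Finally, suppose that every $(A_{ii},B_{ii})$ is controllable. Choose a block
diagonal $K'$ such that $A-BK'$ and $A$ have disjoint spectra. On triples
$(R,-K'R,0)$, the map $(R,M,N)\mapsto AR+BM-RA-NH$ equals
$R\mapsto(A-BK')R-RA$. This is injective, and hence onto the $n\times n$
matrices in $\inc$. So $\dim\mc{V}$ is the number of free entries of $M$ and
$N$, namely $\nu_{\mc{P}}$.
\end{IEEEproof}

We next record the structured Youla parametrization; compare \cite{LL}. For
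block diagonal $K_0,L_0$, define
\begin{gather}
\mc{F}=\mat{I\\-K_0}(sI-A+BK_0)^{-1},\qquad
\mc{G}=(sI-A+L_0H)^{-1}\mat{I&-L_0},\notag\\
U=\mc{F}B+\mat{0\\I},\qquad V=H\mc{G}+\mat{0&I},\notag\\
\Theta_0=\mc{F}\mat{I&0}+\mat{I\\0}\mc{G}-\mc{F}(sI-A)\mc{G}.\label{eq:theta0}
\end{gather}
Direct multiplication gives
\begin{equation}\label{eq:bezout}
\mat{sI-A&-B\\K_0&I}\mat{\mc{F}&U}=I,\qquad
\mat{\mc{G}\\V}\mat{sI-A&L_0\\-H&I}=I.
\end{equation}
Thus $\Theta_0$ satisfies \eqref{eq:affine} and has blocks in $\inc$, whether
or not the gains are stabilizing.

\begin{lemma}\label{lem:youla}
Let $A-BK_0$ and $A-L_0H$ be Hurwitz. The achievable responses are exactly the
matrices $\Theta_0+UYV$ with $Y\in\inc$ real rational, stable and strictly
proper. Moreover,
\[
\Phi=(ZU)^\sim ZU\quad\text{and}\quad\Psi=VW(VW)^\sim
\]
are positive definite on the imaginary axis, including infinity.
\end{lemma}
\begin{IEEEproof}
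Each such matrix is achievable by \eqref{eq:bezout}. Conversely, the square
factors in \eqref{eq:bezout} can be multiplied in the reverse order. For
achievable $\Theta$, this gives $\Theta-\Theta_0=UYV$ with
$Y=\row(K_0,I)(\Theta-\Theta_0)\col(L_0,I)$. For imaginary $s$, the columns of
$U$ form a basis of the kernel of $\mat{sI-A&-B}$. Hence $\Phi(s)\succ0$ is
equivalent to the first rank condition in \eqref{eq:rank}. Also
$\Phi(\infty)=D^TD$. The argument for $\Psi$ is the transposed one.
\end{IEEEproof}

\begin{lemma}\label{lem:cont}
Assumption~\ref{as} persists under small changes of the data that keep
$A,B,H\in\inc$. Under these changes, $\deg K^*$ and $\deg(\Theta^*W)$ are
lower semicontinuous.
\end{lemma}
\begin{IEEEproof}
Fix stabilizing $K_0,L_0$. They remain stabilizing nearby. The matrices $U,V$
vary continuously in $\mc{H}_\infty$, and $\Theta_0$ varies continuously in
$\mc{H}_2$. So $\Phi$ and $\Psi$ remain uniformly positive, which proves the
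first claim. The operator $\mc{L}Y=ZUYVW$ on $\mc{H}_2\cap\inc$ is then
bounded below and varies continuously in norm. Rational functions are dense,
so the optimal parameter is $-(\mc{L}^*\mc{L})^{-1}\mc{L}^*(Z\Theta_0W)$,
where $\mc{L}^*$ is the adjoint. Hence the optimal response varies
continuously in $\mc{H}_2$, and so do its Taylor coefficients at $s=1$. The
McMillan degree is the rank of the block Hankel matrix formed from the
coefficients of positive order, and rank is lower semicontinuous.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:general}]
For controllable subsystems, \eqref{eq:K} has $m\nu_{\mc{P}}$ states. Such
plants are dense, so Lemma~\ref{lem:cont} gives $\deg K^*\le m\nu_{\mc{P}}$ in
general. Transposition exchanges $m$ and $r$ and preserves $\nu_{\mc{P}}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:decomp}]
Form the matrix $U$ for the plant restricted to $\dn k$, using the gain $K_k$.
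Multiply it on the right by $(D(\dn k)^TD(\dn k))^{-1/2}$ and pad it with zero
rows. Call the result $U_k$. Define $V_j$ dually from $\up j$ and $L_j$. Then
\begin{equation}\label{eq:kernel}
\mat{sI-A&-B}U_k=0,\qquad V_j\mat{sI-A\\-H}=0.
\end{equation}
For almost all $s$, $ZU_k$ has the same column space as $P_{12}(\dn k)$, and
$V_jW$ has row space $\mc{Y}_{\up j}$. By Lemma~\ref{lem:lqr},
\[
\Pi_k=ZU_k(ZU_k)^\sim,\qquad \Omega_j=(V_jW)^\sim V_jW.
\]

\emph{Step 1: optimality.} Let $j\preceq k$, and let $S$ be stable and
strictly proper. The blocks of $U_kSV_j$ are supported on rows $\dn k$ and
columns $\up j$, so they lie in $\inc$. By \eqref{eq:kernel},
$\Theta^*+U_kSV_j$ is achievable. Hence $Z\Theta^*W$ is orthogonal to every
$ZU_kSV_jW$. It follows that $(ZU_k)^\sim Z\Theta^*W(V_jW)^\sim$ has no poles
in the closed left half-plane.

\emph{Step 2: inversion.} Choose block diagonal gains that move all
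controllable modes of the $(A_{ii},B_{ii})$, and all observable modes of the
$(H_{ii},A_{ii})$, into the open \emph{right} half-plane. Let $\Theta_1$ be
\eqref{eq:theta0} for these gains. Then $\chi\Theta_1$ has no poles in the
closed left half-plane. By Step 1, neither does $\chi S_{kj}$, where
\[
S_{kj}=(ZU_k)^\sim Z(\Theta^*-\Theta_1)W(V_jW)^\sim,\qquad j\preceq k.
\]
Both $\Theta^*$ and $\Theta_1$ satisfy \eqref{eq:affine}. So
$Z(\Theta^*-\Theta_1)W=P_{12}Q'P_{21}$, where $Q'\in\inc$ is the difference of
their lower right blocks. Block row $i$ of $Q'$ contributes a term $T$ with
$T=\Pi_iT\Omega_i$. Applying \eqref{eq:mobius} to each term gives
\[
Z(\Theta^*-\Theta_1)W=\sum_{j\preceq k}\mu(j,k)\,ZU_kS_{kj}V_jW.
\]
By \eqref{eq:kernel} and Lemma~\ref{lem:inj}, we may cancel $Z$ and $W$:
\begin{equation}\label{eq:inversion}
\Theta^*=\Theta_1+\sum_{j\preceq k}\mu(j,k)\,U_kS_{kj}V_j.
\end{equation}

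\emph{Step 3: the stable part.} Each $U_k$ is
$\row(\mathbf C(sI-\mathbf A_\dn)^{-1},I)$ times a constant matrix, and dually
for $V_j$. Therefore \eqref{eq:inversion} gives
\begin{equation}\label{eq:sandwich}
\chi\Theta^*=\mat{\mathbf C(sI-\mathbf A_\dn)^{-1}&I}\,\Xi(s)
\mat{(sI-\mathbf A_\up)^{-1}\mathbf B\\I},
\end{equation}
where $\Xi$ is rational with no poles in the closed left half-plane. For any
$\Xi'$ with this property and any Hurwitz $A'$, the resolvent identity shows
that the stable part of $(sI-A')^{-1}\Xi'(s)$ is
\[
(sI-A')^{-1}\cdot\frac1{2\pi\mathrm i}\oint(\zeta I-A')^{-1}\Xi'(\zeta)\,d\zeta.
\]
Here the contour lies in the left half-plane and surrounds the spectrum of
$A'$. The second factor is a real constant. Apply this to \eqref{eq:sandwich}
on the left, and then apply its transpose on the right. We find that the
stable part of $\chi\Theta^*$ is
\[
\mathbf C(sI-\mathbf A_\dn)^{-1}X_1+X_2(sI-\mathbf A_\up)^{-1}\mathbf B
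+\mathbf C(sI-\mathbf A_\dn)^{-1}X_3(sI-\mathbf A_\up)^{-1}\mathbf B,
\]
which has the form \eqref{eq:form}. Since $\Theta^*$ is stable and strictly
proper, the remainder is a polynomial of degree less than $\deg\chi$. It is
zero if $\chi=1$.

\emph{Step 4: the linear system.} The polynomial $\chi$ is Hurwitz, so the
candidates described in the theorem are stable and strictly proper. They
depend linearly on $X_1,X_2,X_3$ and the polynomial coefficients.
Achievability imposes finitely many linear equations on these unknowns. The
cost is a convex quadratic in them, computable from Lyapunov equations. Its
constrained minimum is attained, because $\Theta^*$ is a candidate. The
Lagrange conditions therefore form a consistent linear system, and by
uniqueness every solution represents $\Theta^*$. Lemma~\ref{lem:response} then
gives $K^*$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:families}]
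Fix $T=\Pi_iT\Omega_i$. Note that $j\preceq k$ implies $\Pi_k\Pi_j=\Pi_k$ and
$\Omega_k\Omega_j=\Omega_j$.

(a) Induction on the poset gives $\mc{Y}_{\up k}=\sum_{j\preceq k}\mc{E}_j$.
If there are no edges, this sum is orthogonal. With $\varepsilon_j$ the
projector onto $\mc{E}_j$, M\"obius inversion gives
$\varepsilon_k=\sum_{j\preceq k}\mu(j,k)\Omega_j$. The left side of
\eqref{eq:mobius} is thus $\sum_k\Pi_kT\varepsilon_k$. Now $T\varepsilon_k=0$
unless $k\preceq i$, and in that case $\Pi_kT=T$. The sum is $T\Omega_i=T$.

(b) An incomparable pair with a common downstream element has a nonzero
product of $\Pi$'s. One with a common upstream element has a nonzero product
of $\Omega$'s. So no incomparable pair has both, and every interval of
$\mc{P}$ is a chain. Consequently $\mu(j,k)$ is $1$ if $j=k$, is $-1$ if $k$
covers $j$, and is $0$ otherwise.

Consider a term $\Pi_kT\Omega_j$ with $j\preceq k$, and suppose that some
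$l\in\{j,k\}$ is incomparable with $i$. If $\Pi_l\Pi_i=0$, then
$\Pi_k\Pi_i=0$. If $\Omega_i\Omega_l=0$, then $\Omega_i\Omega_j=0$. Either way
the term vanishes. The remaining terms with $j=k$ sum to
\[
T+\sum_{j\prec i}T\Omega_j+\sum_{k\succ i}\Pi_kT.
\]
A remaining covering pair has $k\preceq i$ and contributes $-T\Omega_j$, or
has $i\preceq j$ and contributes $-\Pi_kT$. Since intervals are chains, each
$j\prec i$ is the lower element of exactly one pair of the first kind. Each
$k\succ i$ is the upper element of exactly one pair of the second kind. The
total is $T$.

Families F1 and F2 satisfy (a), and F4 satisfies (b). For F3, let $i,k$ be
incomparable and put $S=\up i\cap\up k$. This set contains everything upstream
of its members, and each member measures its state exactly. The rows $S$ of
$P_{21}$ are therefore supported on $w_S$, where they equal the invertible
matrix $(s+\sigma)(sI-A(S,S))^{-1}F(S,S)$. So $\mc{Y}_S$ is the whole
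coordinate space of $w_S$. Since $S\subseteq\up\up i\cap\up\up k$, the spaces
$\mc{E}_i$ and $\mc{E}_k$ are supported on the disjoint sets
$\up i\setminus S$ and $\up k\setminus S$. Thus (a) holds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:linear}]
By \eqref{eq:form} and Lemma~\ref{lem:response},
$\deg K^*\le\sum_k\big(n(\dn k)+n(\up k)\big)-n$, which is the stated bound.
Every plant in F1--F4 is a limit of plants in the same family with minimal
subsystems. To see this, perturb the blocks $A_{ii},B_{ii},H_{ii}$, keeping
$H_{jj}=A_{jj}+\sigma I$ where F3 requires it. Such an $H_{jj}$ is generically
invertible. Now apply Lemma~\ref{lem:cont}. The bound is unchanged by
transposition.
\end{IEEEproof}

The next lemma saves a factor of $d$ over vectorization. Its first step is the
classical Cayley--Hamilton method for Sylvester equations \cite{Jam}.

\begin{lemma}\label{lem:stein}
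Let $\alpha,\beta,\gamma,X$ be proper rational, with $X$ of size $a\times b$
and $X-\alpha X\beta=\gamma$. Suppose that the spectral radii of
$\alpha(\infty)$ and $\beta(\infty)$ have product less than $1$. Then
\[
\deg_-X\le a\deg_-\gamma+2a\deg\beta+2b\deg\alpha.
\]
\end{lemma}
\begin{IEEEproof}
Write $\det(I-t\alpha)=\sum_{l=0}^ac_lt^l$ and
$\operatorname{adj}(I-t\alpha)=\sum_{l=0}^{a-1}\alpha_lt^l$. Then
$\alpha_l-\alpha_{l-1}\alpha=c_lI$, with $\alpha_{-1}=\alpha_a=0$. Therefore
\[
\sum_{l<a}\alpha_l\gamma\beta^l=XG,\qquad G=\sum_{l\le a}c_l\beta^l.
\]
Let $\varphi$ be the least common denominator of the minors of $\alpha$. It
has degree $\deg\alpha$. The $c_l$ and the entries of the $\alpha_l$ are
linear combinations of $1$ and these minors, so $\varphi c_l$ and
$\varphi\alpha_l$ are polynomial. In particular $\deg\row(c_l)\le\deg\alpha$.
A cascade of $a$ copies of $\beta$ realizes $\col(I,\beta,\dots,\beta^a)$.
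Since $G=(\row(c_l)\otimes I_b)\col(\beta^l)$, we get
\[
\deg G\le b\deg\alpha+a\deg\beta.
\]
The eigenvalues of $G(\infty)$ are $\det(I-t\alpha(\infty))$, for $t$ an
eigenvalue of $\beta(\infty)$. They are nonzero, so $\deg G^{-1}=\deg G$.
Finally,
\[
X=\row(\varphi\alpha_l)_{l<a}\cdot(I_a\otimes\gamma)\cdot
\col(\beta^l)_{l<a}\cdot\varphi^{-1}I_b\cdot G^{-1}.
\]
The five factors have $\deg_-$ at most $0$, $a\deg_-\gamma$, $a\deg\beta$,
$b\deg\alpha$ and $\deg G$.
\end{IEEEproof}

From here on, the constants in $O(\cdot)$ depend only on $p$.

\begin{lemma}\label{lem:upper}
Let all $m_i,r_i\le d$. If the correlation graph has no edges, then
$\deg K^*=O(n)$. If each vertex has at most one neighbor, then
$\deg K^*=O(nd)$.
\end{lemma}
\begin{IEEEproof}
Write $\Theta^*=\Theta_0+UYV$ as in Lemma~\ref{lem:youla}. The matrices
$\Theta_0,U,V,\Phi,\Psi$ have degree $O(n)$, so it suffices to bound
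$\deg Y=\deg_-Y$. By optimality, the $(i,j)$ block of
\[
\Phi Y\Psi+(ZU)^\sim Z\Theta_0W(VW)^\sim
\]
has no left half-plane poles when $j\preceq i$. Hence
\begin{equation}\label{eq:small}
\deg_-(\Phi Y\Psi)_{ij}=O(n)\qquad(j\preceq i).
\end{equation}

Let $J\in\inc$ have identity diagonal blocks and
\[
J(k,\up\up k)=-\Psi(k,\up\up k)\,\Psi(\up\up k,\up\up k)^{-1}.
\]
Then $J$ is proper, $J(\infty)$ is invertible, and $\deg J=O(n)$. We have
$VW=V\col(0,I)P_{21}$, and $V\col(0,I)$ is an invertible element of $\inc$.
So the rows $S$ of $VW$ span $\mc{Y}_S$ for $S=\up k$ and for $S=\up\up k$.
It follows that block row $k$ of $JVW$ spans $\mc{E}_k$. Thus
$\Delta=J\Psi J^\sim$ has $\Delta_{lk}=0$ for distinct nonadjacent $l,k$.

Put $X=YJ^{-1}\in\inc$ and $X_k=X(\dn k,k)$. Then
$\Phi X\Delta=(\Phi Y\Psi)J^\sim$. For $k\preceq i$, the $(i,k)$ block on the
right involves only blocks $(\Phi Y\Psi)_{ij}$ with $j\preceq k$. Writing
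$\Phi^{kl}=\Phi(\dn k,\dn l)$, we deduce from \eqref{eq:small} that
\begin{equation}\label{eq:columns}
\sum_l\Phi^{kl}X_l\Delta_{lk}=\gamma_k,\qquad\deg_-\gamma_k=O(n).
\end{equation}
If $k$ is isolated, then $X_k=(\Phi^{kk})^{-1}\gamma_k\Delta_{kk}^{-1}$, so
$\deg_-X_k=O(n)$.

Suppose instead that $k$ and $l$ are adjacent only to each other. Eliminating
$X_l$ from their two equations \eqref{eq:columns} gives
$X_k-\alpha X_k\beta=\gamma$, where
\begin{gather*}
\alpha=(\Phi^{kk})^{-1}\Phi^{kl}(\Phi^{ll})^{-1}\Phi^{lk},\qquad
\beta=\Delta_{kl}\Delta_{ll}^{-1}\Delta_{lk}\Delta_{kk}^{-1},\\
\gamma=(\Phi^{kk})^{-1}\big(\gamma_k-\Phi^{kl}(\Phi^{ll})^{-1}\gamma_l
\Delta_{ll}^{-1}\Delta_{lk}\big)\Delta_{kk}^{-1}.
\end{gather*}
Here $\deg\alpha$, $\deg\beta$ and $\deg_-\gamma$ are $O(n)$. At infinity, the
four blocks of $\Phi$ above form the Gram matrix of
$\row(D(\dn k),D(\dn l))$. By a Schur complement, $\alpha(\infty)$ has
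spectral radius at most $1$. Since $\Delta(\infty)\succ0$, the spectral radius
of $\beta(\infty)$ is less than $1$. The size of $X_k$ is at most
$pd\times d$, so Lemma~\ref{lem:stein} gives $\deg_-X_k=O(nd)$. Both claims
now follow from $Y=XJ$.
\end{IEEEproof}

The lower bounds are built from scalar Wiener filters. Put $q(s)=(s+1)^n$ and
$h=1/q$.

\begin{lemma}\label{lem:wiener}
For $\rho>0$, the cost $\rho\|(\eta-1)h\|^2+\|\eta\|^2$ has a unique stable,
strictly proper minimizer $\eta_\rho$. It has exactly $n$ poles, all simple.
Different values of $\rho$ give disjoint sets of poles.
\end{lemma}
\begin{IEEEproof}
Let $q_\rho$ be monic and Hurwitz with $q_\rho q_\rho^\sim=qq^\sim+\rho$, and
put $\eta_\rho=1-q/q_\rho$. Then
\[
\rho(\eta_\rho-1)hh^\sim+\eta_\rho=1-q_\rho^\sim/q^\sim,
\]
which is orthogonal to $\mc{H}_2$. This is the optimality condition, and the
cost is strictly convex. The roots of $q_\rho$ satisfy $(1-s^2)^n=-\rho$, so
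each root determines $\rho$. They differ from $0$ and $\pm1$, so they are
simple and are not cancelled by $q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:degree}]
\emph{Upper bounds.} Adjacent elements are incomparable, and they have a
common upstream element when the disturbances are poset-causal. So
Lemma~\ref{lem:upper} covers the exponents $0$ and $1$.
Corollary~\ref{cor:general} gives $\deg K^*\le2p^2nd^2$, which covers the
exponent $2$. On a chain, Corollary~\ref{cor:linear} gives $\deg K^*\le pn$.

\emph{Common setup for the lower bounds.} Take $B=0$. A single subsystem $a$
holds all $n$ states, which realize the scalar signal $\zeta=hw_0$. The
admissible controllers are then all stable, strictly proper $K\in\inc$. Any
subsystem not mentioned below measures its own independent scalar noise, and
its scalar input is a separate component of $z$. The blocks of $K$ that
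involve such a subsystem contribute separate nonnegative terms to the cost,
and they vanish at the optimum. In every example, $A$ is Hurwitz, $D$ is
invertible, and $P_{21}$ has full row rank on the imaginary axis and at
infinity. So Assumption~\ref{as} holds.

\emph{Chains and exponent $0$.} On $1\prec\dots\prec p$, take $a=1$,
$y_k=\zeta+w_k$ and $z_k=u_k-\zeta$. The disturbances are poset-causal. For a
given sum $\eta$ of the $k$ entries in row $k$ of $K$, the cost is least when
these entries are equal. It is then $\|(\eta-1)h\|^2+\|\eta\|^2/k$. So the
optimal entries are $\eta_k/k$, and $K^*$ has $pn$ distinct poles. Placing the
one-subsystem version at any element gives degree $n$ on every poset.

\emph{Exponent $1$.} Let $c$ be incomparable with $a$. Choose
$\Sigma=\diag(\rho_1,\dots,\rho_d)$ with distinct entries in $(0,1)$. With
$u_a,u_c\in\mathbb R^d$ and scalar $w_2$, put
\[
y_a=\zeta+w_2,\quad y_c=w_0,\quad v=u_a-\mathbf 1\zeta,\quad
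z=\col\big(\Sigma^{1/2}v,\ (I-\Sigma)^{1/2}v+u_c\big).
\]
Given $u_a=Xy_a$, the best $u_c$ cancels the contribution of $w_0$ to the
second block of $z$. The remaining cost is
$\|\Sigma^{1/2}(X-\mathbf 1)h\|^2+\|X\|^2$. So $X=\col(\eta_{\rho_k})$, which
has degree $nd$.

\emph{Exponent $2$.} Let $b\ne c$ both be incomparable with $a$, named so that
$c\not\prec b$. Fix distinct $\lambda_1,\dots,\lambda_d\in(1,2)$, and put
\[
\Lambda=\diag(\lambda_i),\quad S=\diag(\sqrt1,\dots,\sqrt d),\quad
\tau_i=\Big(\sum_{j=1}^d\frac1{\lambda_i+j}\Big)^{-1},\quad T=\diag(\tau_i).
\]
Choose a symmetric $\Sigma$ with $I\prec\Sigma\prec\Lambda$ such that
\[
T^{-1/2}\Sigma T^{-1/2}=O\diag(\rho_1,\dots,\rho_d)O^T,
\]
where the $\rho_k$ are distinct and $O$ is orthogonal with no zero entry. This
is possible because the inequalities define a nonempty open set, while
distinct eigenvalues and nonzero eigenvector entries can be obtained by an
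arbitrarily small perturbation. Set $t=T^{-1/2}O\mathbf 1$,
$\Gamma_c=\Lambda-\Sigma$ and
\[
(\Gamma_0,\Gamma_b)=
\begin{cases}
(I,\ \Sigma-I)&\text{if }b\prec c,\\
(I+\Sigma-\Lambda,\ \Lambda-I)&\text{otherwise.}
\end{cases}
\]
All three matrices are positive definite. With
$w_1,w_2,u_a,u_b,u_c\in\mathbb R^d$, define
\begin{gather*}
y_a=\mathbf 1\zeta+Sw_1+w_2,\qquad y_b=w_1,\qquad y_c=w_0,\\
v=u_a-t\zeta,\qquad
z=\col\big(\Gamma_0^{1/2}v,\ \Gamma_b^{1/2}v+u_b,\ \Gamma_c^{1/2}v+u_c\big).
\end{gather*}
Given $u_a=Xy_a$, we have $v=(X\mathbf 1-t)hw_0+XSw_1+Xw_2$. The best $u_b$
cancels the $w_1$ term in its block of $z$. The best $u_c$ cancels the $w_0$
term in its block, and also the $w_1$ term if $b\prec c$. These choices are
stable and strictly proper, and no other terms can be affected. In both cases,
the remaining weights on the $w_0$, $w_1$ and $w_2$ terms of $v$ are $\Sigma$,
$I$ and $\Lambda$. So the optimal $X$ minimizes
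\[
\|\Sigma^{1/2}(X\mathbf 1-t)h\|^2+\sum_{i,j}(\lambda_i+j)\|X_{ij}\|^2.
\]
Fix the row sums $\xi=X\mathbf 1$. By the Cauchy--Schwarz inequality, the
second term is at least $\|T^{1/2}\xi\|^2$, with equality exactly when
\[
X=\diag(\xi)\,T\,\Big[\frac1{\lambda_i+j}\Big]_{i,j=1}^d.
\]
Substituting $\xi=T^{-1/2}Of$ turns the cost into
\[
\sum_k\big(\rho_k\|(f_k-1)h\|^2+\|f_k\|^2\big).
\]
Hence $f_k=\eta_{\rho_k}$, and $X$ has $nd$ distinct simple poles. At a pole
of $f_k$, the residue of $X$ is a nonzero multiple of
\[
\diag(O_{1k},\dots,O_{dk})\,T^{1/2}\Big[\frac1{\lambda_i+j}\Big]_{i,j=1}^d.
\]
The last factor is a nonsingular Cauchy matrix, and $O$ has no zero entry. So
every residue has rank $d$, and $\deg K^*\ge\deg X=nd^2$.

\emph{Poset-causal disturbances.} If $\kappa'\ge1$, choose $a,c$ with a common
upstream element and assign $w_0$ to it. If $\kappa'=2$, choose $a,b,c$ so
that $a,b$ also have a common upstream element, and assign $w_1$ to that
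element. Assign $w_2$ to $a$. Then $F,E\in\inc$ in the examples above.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:sf}]
Build the last example on the reversed poset with $n=d$, and transpose it. The
measurement becomes $y=D^Tw$, of dimension $3d+p-3$. In the original example,
the state enters $z$ only through $v$, and enters $y$ only through $y_a$. So
the transposed state is driven only by $y_a$ and $u_a$. Append states
$\dot\xi_i=-\xi_i+y_i$ at each subsystem $i$, for a total of $4d+p-3$ states.

Any stabilizing poset-causal state feedback yields a stable, strictly proper
map $Q\in\inc$ from $y$ to $u$. Every such $Q$ is realized by $u=(s+1)Q\xi$.
So every optimal state feedback yields the unique optimal $Q$, whose degree is
at least $d^3$. This degree is at most the order of the plant plus that of the
controller.
\end{IEEEproof}

\section{Conclusions}

We have solved the $\mc{H}_2$ problem over posets for output feedback and
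correlated disturbances. The worst-case degree of the optimal controller has
order $n$, $nd$ or $nd^2$, according to the size of the largest off-stream
set. A M\"obius identity accounts for several earlier solutions of linear
degree and extends them. Our bounds concern the McMillan degree of the
controller as a whole, and off chains they match only up to a factor depending
on $p$. The exact constants remain open.

\appendix[Numerical Example]
Take two incomparable subsystems with $d$ inputs each, and a single state held
by the first:
\[
\dot x=-x+(d+1)w_0,\qquad y_1=x+w_2,\qquad y_2=w_0.
\]
For $k=1,\dots,d$, put $g_k=k(k+2)/(d+1)^2$. Let $z$ have the components
$\sqrt{g_k}\,(u_{1,k}-x)$ and $\sqrt{1-g_k}\,(u_{1,k}-x)+u_{2,k}$. The
computation for exponent $1$ applies with $\rho_k=k(k+2)$, and gives
\[
u_{1,k}=\frac{k}{s+k+1}\,y_1,\qquad
u_{2,k}=\frac{(d+1)\sqrt{1-g_k}}{s+k+1}\,y_2.
\]
The plant has one state, yet its optimal controller has degree $2d$. The bound
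of Corollary~\ref{cor:general} is $2d+2$.

\end{document}
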